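\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Localized fields in measurable media]{Localized electromagnetic fields in almost every bounded measurable medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harrach, Lin and Liu showed that in a piecewise Lipschitz medium, inputs on a small piece of the boundary can make a time-harmonic electromagnetic field large in one region and small in another. We remove the regularity assumption for almost every medium. The permittivity and permeability may be arbitrary bounded, measurable, uniformly positive symmetric tensors. After a small scalar function of any prescribed smoothness is added to the permittivity, localized fields exist for almost every such function and almost every wavenumber. One sequence of fields tends to zero on the protected set and to infinity almost everywhere outside it. For the same media we prove unique continuation from sets of positive measure and Runge approximation with partial data. These last two properties fail for some exceptional media.
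\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

An electromagnetic field is called localized if its energy is very large in one prescribed part of a body and very small in another. Harrach, Lin and Liu \cite{HLL} proved that such fields can be excited from any open piece of the boundary, at each non-resonant wavenumber, if the permittivity and permeability are piecewise Lipschitz. Their method goes back to the localized potentials of Gebauer \cite{Ge}, on which monotonicity methods for inverse problems are built \cite{HU}.

Regularity enters through the unique continuation property (UCP). For the anisotropic Maxwell system this is known for Lipschitz coefficients \cite{NW}. It extends to suitable countable unions of Lipschitz pieces, and one can continue around rough defects that do not disconnect the pieces \cite{BCT}. Later work on localization gives quantitative estimates for Lipschitz media \cite{Po}, and versions for scattering problems \cite{AG} and for the time domain \cite{GS}. All of it relies on unique continuation for regular coefficients. For scalar equations the Lipschitz condition has been relaxed to certain Osgood moduli \cite{Je}, and to $C^{0,1/2}$ for isotropic conductivities \cite{Liu}. There is, however, a firm obstruction. Demchenko \cite{De} constructed a compactly supported Maxwell field in a medium that is H\"older continuous of every order less than one.

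We show that this obstruction is exceptional even among coefficients that are merely measurable. Every such medium acquires the UCP, and with it localized fields, after almost any small smooth isotropic change of the permittivity, at almost every wavenumber. The permeability is left untouched. The perturbation does not regularize the medium, which may remain discontinuous at every point. We know of no earlier localization or unique continuation theorem for media of this generality.

The proof uses no Carleman estimate. If a field vanishes on part of a tiny ball, then keeping it zero there under a perturbation imposes many conditions. The fields that enter the ball from outside have too few degrees of freedom to meet them. To see that the conditions are independent, we continue a determinant of Green's functions analytically to the electrostatics of the vacuum. This bounds how fast the local density of the zero set can vary. An iteration over scales shows that only a null set or a set of full measure obeys the bound.

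Several tools are borrowed. Lemma \ref{lem:modes} adapts the Gram determinant method for counting harmonic functions \cite{CM,Li}. The use of Cartan's estimate for determinants follows the theory of quasi-periodic operators \cite{GoS}, and the decoupling inequality is that of \cite{CTV}. That scalar perturbations act anisotropically at second order is familiar from small amplitude homogenization \cite{Ta}. The duality argument in Section \ref{sec:loc} is that of \cite{Lax,Ge,HLL}.

\subsection{Mathematical setup and statement of the main result}

Let $\epsilon$ and $\mu$ be measurable, real symmetric $3\times3$ matrix functions on $\R^3$ such that
\begin{equation}\label{ell}
\epsilon_0I\le\epsilon(x)\le\epsilon_0^{-1}I,\qquad \epsilon_0I\le\mu(x)\le\epsilon_0^{-1}I
\end{equation}
for some $\epsilon_0\in(0,1]$. Coefficients given on a domain are extended by $I$. For $k>0$, a bounded Lipschitz domain $\Omega$ and a nonempty relatively open set $\Gamma\subseteq\partial\Omega$, consider
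\begin{equation}\label{max}
\nabla\times E-ik\mu H=0,\quad \nabla\times H+ik\epsilon E=0\quad\text{in }\Omega,\qquad \nu\times E|_{\partial\Omega}\in C_c^\infty(\Gamma).
\end{equation}
Here $C_c^\infty(\Gamma)$ consists of the traces $\nu\times\Psi$ with $\Psi\in C_c^\infty(\R^3)^3$ and $\operatorname{supp}\Psi\cap\partial\Omega\subset\Gamma$.

\begin{defn}
The triple $(k,\epsilon,\mu)$ is \emph{localizing} if the following holds for all such $\Omega$ and $\Gamma$ and every compact $D\subset\Omega$ with $\Omega\setminus D$ connected. There are solutions $(E^{(\ell)},H^{(\ell)})\in L^2(\Omega)^6$ of \eqref{max} with
\begin{equation}\label{loc}
\int_D\big(|E^{(\ell)}|^2+|H^{(\ell)}|^2\big)\,dx\to0\qquad\text{and}\qquad |E^{(\ell)}|\to\infty\ \text{ a.e. in }\Omega\setminus D .
\end{equation}
\end{defn}

By Fatou's lemma, \eqref{loc} gives $\int_M|E^{(\ell)}|^2\,dx\to\infty$ for every measurable $M\subseteq\Omega$ with $|M\setminus D|>0$. This includes every open $M\not\subseteq D$, which is the case treated in \cite[Theorem 1.1]{HLL}.

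Let $b_0=1,b_1,b_2,\dots$ be the real trigonometric basis $\cos(n\cdot x)$, $\sin(n\cdot x)$ of $2\pi$-periodic functions, ordered by increasing $|n|$. Fix an integer $m\ge2$ and $0<\delta\le\epsilon_0/4$, and put
\begin{equation}\label{rand}
b=\delta\sum_{i\ge0}(1+i)^{-m}\zeta_ib_i,\qquad \zeta_i\text{ independent and uniform on }[-1,1].
\end{equation}
The frequency of $b_i$ is of order $i^{1/3}$. Hence $\norm b_{C^m}\le C_m\delta$, and $|b|\le\epsilon_0/2$. We write $C_b^\infty$ for the Fr\'echet space of real smooth functions on $\R^3$ that are bounded together with all derivatives.

\begin{thm}\label{main}
Let $\epsilon$ and $\mu$ be measurable and satisfy \eqref{ell}.
\begin{enumerate}[\rm(a)]
\item For every $m$ and $\delta$, for almost every $b$ in \eqref{rand} and almost every $k>0$, the triple $(k,\epsilon+bI,\mu)$ is localizing.
\item The same holds for all $(k,b)$ in a dense $G_\delta$ subset of $(0,\infty)\times\{b\in C_b^\infty:\sup|b|<\epsilon_0\}$.
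\item Fix any $k>0$. Then $(k,\tilde\epsilon,\mu)$ is localizing for all $\tilde\epsilon$ in a dense $G_\delta$ subset of the bounded, uniformly positive symmetric matrix functions, with the $L^\infty$ norm. This is also true within the class of scalar $\tilde\epsilon$.
\end{enumerate}
\end{thm}

\begin{rem}
(a) The exceptional sets do not depend on $\Omega$, $\Gamma$, $D$ or $M$.

(b) The last step of the proof, Theorem \ref{thm:loc}, uses only the UCP from open sets. So for the piecewise Lipschitz media of \cite{HLL}, \eqref{loc} holds with no perturbation and for every $k>0$, resonant or not.

(c) For unique continuation and Runge approximation an exceptional set is unavoidable; see Theorem \ref{thm:runge}. This paper does not decide whether it is unavoidable for \eqref{loc} itself, and it gives no bound on the size of the inputs.
\end{rem}

Section \ref{sec:local} contains local estimates that hold in every measurable medium. Section \ref{sec:ucp}, the main part of the paper, proves unique continuation for almost every medium. Theorem \ref{main} is deduced in Section \ref{sec:loc}, and Section \ref{sec:runge} treats Runge approximation.

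\section{The anisotropic Maxwell system with measurable coefficients}\label{sec:local}

Replacing $H$ by $iH$ turns the equations into the real system
\begin{equation}\label{real}
\nabla\times E=k\mu H,\qquad\nabla\times H=k\epsilon E .
\end{equation}
We use this form from now on, with real solutions $U=(E,H)$ whenever the coefficients are real. We also need complex parameters. Given a constant $C_0$, call $(\kappa,\alpha)$ \emph{admissible} if $\kappa\in\mathbb C$, $\alpha$ is a measurable complex symmetric matrix function, and
\[
|\kappa|,\,|\alpha|\le C_0,\qquad \operatorname{Re}\alpha\ge C_0^{-1}I,\qquad|\alpha(x)-\alpha(y)|\le C_0\big(|\epsilon(x)-\epsilon(y)|+|x-y|\big).
\]
Consider the system
\begin{equation}\label{src}
\nabla\times E=\kappa(\mu H+g),\quad\nabla\times H=\kappa(\alpha E+f),\quad\nabla\cdot(\alpha E+f)=\nabla\cdot(\mu H+g)=0 .
\end{equation}
A \emph{$(\kappa,\alpha)$-solution} is an $L^2$ solution with $f=g=0$. All constants are uniform over admissible pairs.

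Fix a radial function $0\le\varphi\in C_c^\infty(B_1)$ with integral one. For a small radius $\rho$ we write
\[
\varphi^x(y)=\varphi\Big(\frac{y-x}\rho\Big),\qquad E_\rho(x)=\rho^{-3}\int\varphi^xE,\qquad [E]_{x,r}=\Big(\frac1{|B_r|}\int_{B_r(x)}|E|^2\Big)^{1/2}.
\]
The superscript $x$ denotes the same rescaling for other functions.

\subsection{Local solvability}

\begin{lem}\label{lem:green}
There is $R_0\in(0,1/100]$ such that on each ball $B$ of radius $R\le R_0$ there is an operator $\mathcal G$ on $L^2(B)^6$ with $\norm{\mathcal G}\le C$ for which $\mathcal G(f,g)$ solves \eqref{src} in $B$. It is symmetric for the bilinear pairing, real for real $(\kappa,\alpha)$, and holomorphic and Lipschitz in $(\kappa,\alpha)\in\mathbb C\times L^\infty$. Let $Gf$ be the electric part of $\mathcal G(f,0)$. For $(\kappa,\alpha)=(0,I)$,
\[
Gf=\nabla\nabla\cdot\Big(\frac1{4\pi|\cdot|}*f\Big).
\]
\end{lem}

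\begin{proof}
Let $S$ be convolution with $\cos(\kappa|x|)/(4\pi|x|)$, and define on $L^2(B)^6$
\[
\mathcal K_\kappa(f,g)=\big((\nabla\nabla\cdot+\kappa^2)Sf+\kappa\nabla\times Sg,\ (\nabla\nabla\cdot+\kappa^2)Sg+\kappa\nabla\times Sf\big).
\]
This operator is symmetric and solves \eqref{src} when $\alpha=\mu=I$. We have $\mathcal K_0(f,g)=-(\Pi f,\Pi g)|_B$, where $\Pi$ is the orthogonal projection of $L^2(\R^3)^3$ onto gradients. The kernel of $\mathcal K_\kappa-\mathcal K_0$ is $O(|x-y|^{-2})$. So this difference is bounded from $L^{6/5}(B)$ to $L^2(B)$, and has norm $O(R)$ on $L^2(B)$.

Put $\mathcal M=\operatorname{diag}(\alpha-I,\mu-I)$ on $B$. If $\alpha$ is extended by $I$ outside $B$, the equation $E+\Pi(\alpha-I)E=\Phi$ means $(I-\Pi)E=(I-\Pi)\Phi$ and $\Pi\alpha E=\Pi\Phi$. It is uniquely solvable by the Lax--Milgram theorem, and likewise for $\mu$. Thus $I-\mathcal K_0\mathcal M$ has a uniformly bounded inverse. For small $R$ so does $I-\mathcal K_\kappa\mathcal M$, and $\mathcal G=(I-\mathcal K_\kappa\mathcal M)^{-1}\mathcal K_\kappa$ has all the stated properties.
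\end{proof}

In the rest of this section $B=B_R$ is such a ball, and $B_{R/2}$, $B_{R/4}$, \dots\ are concentric with it.

\subsection{The number of modes that reach a small ball}

\begin{lem}\label{lem:modes}
Let $(\kappa,\alpha)$ be real, $x\in B_{R/4}$, $r\le R^2$ and $L\ge\log(1/r)$. There is a subspace of $L^2(B_{4r}(x))^6$ of dimension at most $C\big(L/\log(1/r)\big)^2$ that approximates the restriction of every $(\kappa,\alpha)$-solution $U$ in $B$ with error at most $e^{-L}\norm U_{L^2(B)}$.
\end{lem}

\begin{proof}
Let $0<h\le t$ and $t+h\le R/2$. We first show that $C(t/h)^2$ linear conditions on $U$ imply
\begin{equation}\label{shell}
\norm U_{L^2(B_t(x))}\le\tfrac12\norm U_{L^2(B_{t+h}(x))}.
\end{equation}
The Helmholtz decomposition gives $\norm V_{L^2}\le C(\norm{\nabla\times V}_{\dot H^{-1}}+\norm{\nabla\cdot\alpha V}_{\dot H^{-1}})$ on $\R^3$, and the same with $\mu$. Apply this to $\chi E$ and $\chi H$, where $\chi$ is a cutoff between the two balls with $|\nabla\chi|\le2/h$. The terms containing $\kappa$ are at most $CR\norm{\chi U}_{L^2}$ and are absorbed, after decreasing $R_0$. What remains are the $\dot H^{-1}$ norms of
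\[
\nabla\chi\times E,\qquad\nabla\chi\cdot\alpha E,\qquad\nabla\chi\times H,\qquad\nabla\chi\cdot\mu H .
\]
Require these functions to have mean zero on each cube of a grid of side $c_1h$. Only $Cc_1^{-3}(t/h)^2$ cubes meet their support. By Poincar\'e's inequality the four norms are then at most $Cc_1\norm U_{L^2(B_{t+h}(x))}$, and a small $c_1$ gives \eqref{shell}.

Now take an $N$-dimensional space of solutions, with $N\ge2C$, on which restriction to $B_{4r}(x)$ is injective. Choose $h=t\sqrt{2C/N}$. The eigenvalues of the squared norm on $B_t(x)$ relative to that on $B_{t+h}(x)$ are at most one, and by \eqref{shell} at least half of them are at most $1/4$. So the ratio of the two Gram determinants is at most $2^{-N}$. There is room for $c\sqrt N\log(1/r)$ such steps between the radii $4r$ and $R/2$. Multiplying the ratios and taking an $N$th root, we find $U\ne0$ in the space with
\[
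\norm U_{L^2(B_{4r}(x))}\le r^{c\sqrt N}\norm U_{L^2(B)} .
\]
Such a $U$ also exists if the restriction is not injective. By the min--max principle the restriction operator is within $r^{c\sqrt N}$ of an operator of rank less than $N$.
\end{proof}

\subsection{Fields near Lebesgue points}

For real $\alpha$ and $p\in\R^3$, let $\Theta_xp$ be the $L^2$ gradient field with $\nabla\cdot(\alpha(x)\Theta_xp+\varphi p)=0$ in $\R^3$, the coefficient being frozen at $x$. Thus
\begin{equation}\label{theta}
\widehat{\Theta_xp}(\xi)=-\frac{\xi\,(\xi\cdot p)}{\xi\cdot\alpha(x)\xi}\,\widehat\varphi(\xi),\qquad|\Theta_xp(y)|\le\frac{C|p|}{(1+|y|)^3}.
\end{equation}

\begin{lem}\label{lem:leb}
There is $\beta\in(0,1/4]$ with the following properties. In each of them $U$ is a $(\kappa,\alpha)$-solution in $B_d(x)$, $d\le1$, and $\norm U$ is its $L^2$ norm there.
\begin{enumerate}[\rm(a)]
\item $\norm E_{L^2(B_\rho(x))}\le C(\rho/d)^\beta\norm U$ for $\rho\le d/2$.
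\item If $x$ is a density point of $\{E=0\}$, then $[E]_{x,\rho}=O(\rho^j)$ for every $j$.
\item Fix $d,\eta>0$. There are measurable sets $\mathcal P_\rho\subset B_{R/2}$, independent of $(\kappa,\alpha)$ and $U$, with $|B_{R/2}\setminus\mathcal P_\rho|\to0$ as $\rho\to0$, such that for $x\in\mathcal P_\rho$
\begin{gather}
[E]_{x,\rho}\le\rho^{-\eta}\norm U,\qquad[E-E_\rho(x)]_{x,\rho}\le\eta|E_\rho(x)|+\rho^\beta\norm U,\label{flat}\\
[G(\varphi^xp)-(\Theta_xp)^x]_{x,\rho}\le\eta|p|\qquad\text{if $(\kappa,\alpha)$ is real.}\label{frozen}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $\norm U=1$ and omit the centre $x$. On $B_r$ write $E=w+\nabla u$ with $w\in H^1$ and $\norm w_{L^6}\le C\norm{\nabla\times E}_{L^2}$; see \cite{CMc}. Then $\nabla\cdot\alpha\nabla u=-\nabla\cdot\alpha w$. Meyers' higher integrability estimate, which holds for strongly elliptic systems \cite[Chapter V]{Gi}, gives $q\in(2,6]$ with
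\begin{equation}\label{meyers}
\Big(\frac1{|B_{r/2}|}\int_{B_{r/2}}|E|^q\Big)^{1/q}\le C\big([E]_r+r[\nabla\times E]_r\big).
\end{equation}
H\"older's inequality now gives (a).

For (b) we argue as in \cite{FG}. Testing $\nabla\times\mu^{-1}\nabla\times E=\kappa^2\alpha E$ with $\chi^2\overline E$, for a cutoff $\chi$, gives $r[\nabla\times E]_r\le C[E]_{2r}$. At a density point of $\{E=0\}$, \eqref{meyers} and H\"older's inequality then give $[E]_{r/2}\le o(1)[E]_{2r}$. Iteration proves (b).

For (c) let $x$ be a Lebesgue point of $\epsilon$. We prove the estimates for small $\rho$. The threshold will depend on $x$ only through the rate at which $[\epsilon-\epsilon(x)]_r\to0$, so Egorov's theorem provides the sets $\mathcal P_\rho$.

Decompose $H$ on $B_d$ in the same way as $E$. Since $\mu$ is real, its scalar potential is H\"older continuous by the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}. Caccioppoli's inequality gives $r[H]_r\le C_dr^{2\beta}$ for a small $\beta$, and hence $r[\nabla\times E]_r\le C_dr^{2\beta}$.

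On $B_{r/2}$ let $u_0$ solve $\nabla\cdot\alpha(x)\nabla u_0=0$ with the boundary values of $u$. The energy estimate and \eqref{meyers} give $[E-\nabla u_0]_{r/2}\le o(1)[E]_r+C_dr^{2\beta}$. Let $\av(r)$ be the modulus of the mean of $E$ on $B_r$, and $\osc(r)$ the root mean square deviation from that mean. Interior estimates for $u_0$ yield, for $\tau<1/4$,
\begin{gather*}
\osc(\tau r)\le C\tau\osc(r)+C_\tau\big(o(1)(\osc(r)+\av(r))+C_dr^{2\beta}\big),\\
|\av(\tau r)-\av(r)|\le C_\tau\osc(r).
\end{gather*}
Fix $\tau$ with $2C\tau\le\tau^{2\beta}\le1/2$. For small $\eta_0>0$ put $D(r)=\osc(r)-\eta_0\av(r)$. For small $r$ the two inequalities imply $D(\tau r)\le\tau^{2\beta}D(r)+C_dr^{2\beta}$. By iteration $D(r)\le r^{3\beta/2}$ for small $r$. It follows that $\av(\tau r)\le(1+C_\tau\eta_0)\av(r)+C_\tau r^{3\beta/2}$, so $\av(r)=O(r^{-C\eta_0})$. Since $E_\rho(x)$ differs from the mean on $B_\rho$ by at most $C\osc(\rho)$, a sufficiently small $\eta_0$ gives \eqref{flat}.

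Finally let $E_1=(\Theta_xp)^x$, $|p|=1$ and $f=\varphi^xp$. Then $E_1=-\Pi((\alpha(x)-I)E_1+f)$. So $(E_1,0)$ satisfies the equation $U=\mathcal K_\kappa(\mathcal MU+(f,0))$ that defines $\mathcal G(f,0)$, up to an $L^2(B)$ error bounded by
\[
C\big(\norm{(\alpha-\alpha(x))E_1}_{L^2(B)}+\norm{E_1}_{L^2(\R^3\setminus B)}+\norm{E_1}_{L^{6/5}}+\norm f_{L^{6/5}}\big).
\]
By \eqref{theta} this is $o(\rho^{3/2})$, which proves \eqref{frozen}.
\end{proof}

\section{Unique continuation}\label{sec:ucp}

\begin{defn}
The triple $(k,\epsilon,\mu)$ has the \emph{UCP} if, on every connected open subset of $\R^3$, an $L^2_{\rm loc}$ solution of \eqref{real} is zero as soon as $E$ vanishes on a nonempty open set. It has the \emph{measure UCP} if it suffices that $E$ vanish on a set of positive measure.
\end{defn}

\begin{thm}\label{thm:ucp}
Statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{main} hold with ``is localizing'' replaced by ``has the measure UCP''.
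\end{thm}

\subsection{Reduction to one ball}\label{sub:red}

Fix $\mu$. For a ball $B=B_R$ and $i\in\mathbb N$, let $\mathscr B(B,i)$ be the set of pairs $(k,\tilde\epsilon)$ for which \eqref{real}, with permittivity $\tilde\epsilon$, has a solution in $B$ such that
\begin{equation}\label{bad}
\norm U_{L^2(B)}\le1,\qquad\norm E_{L^2(B_{R/8})}\ge1/i,\qquad|\{E=0\}\cap B_{R/8}|\ge1/i .
\end{equation}
Suppose that $\{E=0\}$ and $\{E\ne0\}$ both have positive measure in a connected open set. Then both have positive measure in every neighbourhood of some point. Hence the measure UCP fails exactly on the union of the sets $\mathscr B(B,i)$ over rational balls, and one may restrict to radii below any given bound.

Let $(k_j,\tilde\epsilon_j)\to(k,\tilde\epsilon)$ in $(0,\infty)\times L^\infty$, and let $U_j$ be corresponding solutions satisfying \eqref{bad}, with weak limit $U$. Write $E_j=w_j+\nabla u_j$ as in Lemma \ref{lem:leb}. Along a subsequence $w_j$ and $u_j$ converge in $L^2(B)$, so $E_j\to E$ in $L^2_{\rm loc}(B)$ by Caccioppoli's inequality. Passing to an a.e.\ convergent subsequence shows that $U$ satisfies \eqref{bad}. Thus $\mathscr B(B,i)$ is closed. Moreover the map that assigns to a pair its solutions satisfying \eqref{bad} has closed graph, with values in the weakly compact unit ball. It therefore has a Borel selection \cite[Theorem 12.13]{Ke}.

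We turn to (a). Let $\omega=(k,b)$, with $b$ as in \eqref{rand} and $k$ independent and uniform on a compact interval in $(0,\infty)$. Write $b=z+b'$ with $z=\delta\zeta_0$, and put
\begin{equation}\label{norml}
s=\frac1{1+z},\qquad\kappa=\frac k{\sqrt s},\qquad\alpha=s(\epsilon+bI)=s(\epsilon+b'I)+(1-s)I .
\end{equation}
After multiplying $H$ by $\sqrt s$, the solutions for $(k,\epsilon+bI,\mu)$ become the $(\kappa,\alpha)$-solutions. Given $b'$, the pair $(\kappa,s)$ has a bounded density on a fixed rectangle $J=[0,\kappa_1]\times[0,(1-\delta)^{-1}]$. The last expression in \eqref{norml} is affine in $s$ and uniformly positive at both endpoints. So for a suitable $C_0$ it gives admissible pairs for all $(\kappa,s)$ in a fixed complex neighbourhood $\mathcal O$ of $J$. The corner $(0,0)$ of $J$ corresponds to $(\kappa,\alpha)=(0,I)$.

Fix $B=B_R$ with $R\le R_0$, and fix $i$. Let $U^\omega$ be a measurable selection of solutions satisfying \eqref{bad} on the event $(k,\epsilon+bI)\in\mathscr B(B,i)$, and let $U^\omega=0$ otherwise. Put
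\[
F=F^\omega=\{x\in B:E^\omega(x)\ne0\}.
\]
We must show that this event has probability zero. Let $\mathbf P$ and $\mathbf E$ refer to the pair $(\omega,x_0)$, where $x_0$ is an independent uniform point of $B_{R/4}$. Constants may now depend on $m$, $\delta$ and the interval for $k$.

\subsection{Two determinant estimates}

\begin{lem}\label{lem:vac}
Let $X$ be a finite subset of $(n^{-1}\Z)^2\times4\Z$, where $n\in\mathbb N$, and let $K_0=\partial_3^2(4\pi|\cdot|)^{-1}$. All singular values of the matrix $\big(K_0(x-\tilde x-e_3)\big)_{x,\tilde x\in X}$ are at least $e^{-Cn}$, with an absolute constant $C$.
\end{lem}

\begin{proof}
For $x_3\ne0$ we have $K_0(x',x_3)=(8\pi^2)^{-1}\int_{\R^2}|\xi|e^{i\xi\cdot x'-|\xi||x_3|}\,d\xi$. For $\mathbf c\in\R^X$ put $\hat c_p(\xi)=\sum_{x_3=4p}c_xe^{i\xi\cdot x'}$. After symmetrizing in $x$ and $\tilde x$, the quadratic form of the matrix equals
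\[
\frac1{8\pi^2}\int_{\R^2}|\xi|\Big(\cosh|\xi|\sum_{p,q}e^{-4|p-q||\xi|}\hat c_p\overline{\hat c_q}-\sinh|\xi|\sum_p|\hat c_p|^2\Big)d\xi .
\]
The Toeplitz matrix $(e^{-4|p-q||\xi|})$ has a Poisson kernel as its symbol, with minimum $\tanh2|\xi|$. So the integrand is at least
\[
\frac{|\xi|\sinh|\xi|}{\cosh2|\xi|}\sum_p|\hat c_p|^2 .
\]
Integrating over the period cell $[1,1+2\pi n]^2$ gives the lower bound $e^{-Cn}|\mathbf c|^2$.
\end{proof}

\begin{lem}\label{lem:cartan}
Let $\Delta$ be holomorphic in $\mathcal O$, with $|\Delta|\le e^\Lambda$ and $|\Delta(0,0)|\ge e^{-\Lambda}$ for some $\Lambda>0$. For every real $t$, the subset of $J$ where $|\Delta|\le e^{-t\Lambda}$ has area at most $Ce^{-ct}$. The constants depend only on $J$ and $\mathcal O$.
\end{lem}

\begin{proof}
The corresponding statement for the interval $[0,1]$ and a fixed complex neighbourhood is Cartan's estimate \cite[Lecture 11]{Le}, transferred from the disc by a conformal map. Apply it on each segment from the origin to $\partial J$ and integrate in polar coordinates.
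\end{proof}

\subsection{Variation of the density of the zero set}

Let $\chi_h$ be the indicator function of $[-h/2,h/2]^3$ divided by $h^3$. For $e\in\{\pm e_1,\pm e_2,\pm e_3\}$ put
\[
g_e=-h\,\partial_e(1_F*\chi_h).
\]
For almost every $x$, consider the cube of side $h$ centred at $x$. Then $g_e(x)$ is the mean of $1_F$ on its face centred at $x-he/2$, minus the mean on the opposite face. In particular $|g_e|\le1$.

\begin{prop}\label{prop}
Let $0<h\le r\le R^2$, let $Z$ be a nonempty subset of $4h\Z^3\cap[-r,r]^3$, and let $t>0$. Then
\[
\mathbf P\Big\{\sum_{z\in Z}g_e(x_0+z)\ge t|Z|^{2/3}\Big\}\le C\exp\big(-ct^{3/2}\log(1/r)\big),
\]
where $C$ and $c$ do not depend on $h$, $r$, $Z$, $e$ or $t$.
\end{prop}

\begin{proof}
Let $K=|Z|$ and $\gamma=tK^{-1/3}$. The event says that the average of $g_e$ over $x_0+Z$ is at least $\gamma$, so we may assume $\gamma\le1$. Put
\[
\sigma=\beta/10,\qquad m_0=3m+7,\qquad\theta=c_0(\gamma K)^{1/2}\log(1/r),
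\]
where the small constant $c_0$ is chosen in Step 3. We use Lemma \ref{lem:leb}(c) with $d=h/3$ and with $\eta\le\min\{\beta/10,1/(8\theta)\}$, small enough for Step 4. With all these quantities fixed, we let $n\to\infty$ and set
\[
N=Kn^2,\qquad\rho=e^{-\theta n}.
\]
The estimates below hold for large $n$. Every power of $n$ is then negligible against any fixed negative power of $\rho$.

\smallskip\noindent\emph{Step 1: sampling.}
On each of the $K$ faces centred at $x_0+z-he/2$, $z\in Z$, place a regular $n\times n$ grid of spacing $h/n$. Call the union $X$, and let $Y=X+he$. Each set has $N$ points, and $\operatorname{dist}(X,Y)\ge h$. The balls of radius $\rho$ about these points are disjoint and lie in $B_{4r}(x_0)$.

By continuity of translations in $L^1$ and dominated convergence,
\[
N^{-1}\big(|X\cap F|-|Y\cap F|\big)\to K^{-1}\sum_{z\in Z}g_e(x_0+z)\qquad\text{in }L^1(\mathbf P).
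\]
At almost every point of $F$ we have $|E^\omega_\rho|\ge\rho^\sigma$ for small $\rho$. At almost every point of $B\setminus F$ we have $|E^\omega_\rho|\le\rho^{3m_0}$ for small $\rho$, by Lemma \ref{lem:leb}(b). Each sample point is a translate of $x_0$. So the expected fraction of sample points that violate the relevant inequality, or lie outside $\mathcal P_\rho$, tends to zero.

Outside an event of probability $o(1)$, at most $\eta N$ sample points therefore lie outside $\mathcal P_\rho$, and the event of the proposition implies:
\begin{equation}\label{S}
\begin{gathered}
\text{there are }X'\subset X\cap\mathcal P_\rho\text{ and }Y'\subset Y\cap\mathcal P_\rho\text{ with }|X'|+|Y'|\ge(1+\tfrac34\gamma)N,\\
|E^\omega_\rho|\ge\rho^\sigma\text{ on }X',\qquad|E^\omega_\rho|\le\rho^{3m_0}\text{ on }Y'.
\end{gathered}
\end{equation}
From now on fix $x_0$ with at most $\eta N$ sample points outside $\mathcal P_\rho$. The estimates will be uniform in $x_0$.

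\smallskip\noindent\emph{Step 2: the transmission matrix has almost full rank.}
Define
\[
A_{xy}=e\cdot\big(G(\rho^{-3}\varphi^ye)\big)_\rho(x),\qquad x\in X,\ y\in Y .
\]
We claim that the following fails with probability at most $Ce^{-c\theta\gamma}$:
\begin{equation}\label{T}
A\text{ has at most }\gamma N/4\text{ singular values below }\rho^\sigma .
\end{equation}
Put $\vartheta_x=\rho^{-\eta}$ for $x\in\mathcal P_\rho$ and $\vartheta_x=\rho^{-3/2}$ otherwise. By \eqref{flat}, every solution in $B_d(y)$ satisfies $|E_\rho(y)|\le C\vartheta_y\norm U_{L^2(B_d(y))}$. Apply this to $\mathcal G\Phi$ with $\Phi$ supported in $B_d(x)$, and use the symmetry of $\mathcal G$. This gives
\begin{equation}\label{dual}
\norm{\mathcal G(\rho^{-3}\varphi^ye,0)}_{L^2(B_d(x))}\le C\vartheta_y,\qquad\text{and hence}\qquad|A_{xy}|\le C\vartheta_x\vartheta_y .
\end{equation}
So all minors of $A$ are bounded by $(CN)^N\rho^{-4\eta N}\le e^{nN}$, for all $(\kappa,s)\in\mathcal O$.

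At $(\kappa,s)=(0,0)$ the mean value property gives $A_{xy}=\big(\partial_e^2(4\pi|\cdot|)^{-1}\big)(x-y)$. After a rigid motion and a dilation, $A$ is $h^{-3}$ times a matrix from Lemma \ref{lem:vac}. Thus $|\det A|\ge e^{-CnN}$ at this point.

If \eqref{T} fails, we bound the product of the singular values that are at least $\rho^\sigma$ by $2^N$ times the largest minor. This gives
\[
|\det A|\le2^Ne^{nN}\rho^{\sigma\gamma N/4}\le\exp\big(-(\sigma\theta\gamma/4-2)\,nN\big).
\]
Lemma \ref{lem:cartan}, applied for each fixed $b'$, proves the claim.

Since $\theta\gamma=c_0t^{3/2}\log(1/r)$, it remains to show that the set $\mathcal E$ of those $\omega$ that satisfy both \eqref{S} and \eqref{T} has probability $o(1)$.

\smallskip\noindent\emph{Step 3: a small random shift of the permittivity.}
For $x\in X$ let $a_x$ be a real number and $V_x$ a symmetric $3\times3$ matrix, all independent and standard Gaussian. Put
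\[
w_a=\sum_xa_x\varphi^x,\qquad u_V=\sum_xV_x:(\nabla^2\varphi)^x,\qquad v=\rho^{m_0}(w_a+u_V),
\]
and extend $v$ periodically. Call $(a,V)$ \emph{moderate} if $|a_x|,|V_x|\le N$ for all $x$. This has probability $1-o(1)$, and it implies $\norm v_{C^{3m+6}}\le CN\rho$. The $i$th Fourier coefficient of $v$ is then at most $CN\rho(1+i)^{-m-2}$. So translation by $v$ changes the law of $b$ by at most $CN\rho=o(1)$ in total variation. By Fubini's theorem it suffices to prove, uniformly in $\omega=(k,b)$, that
\[
\mathcal D=\{(a,V)\text{ moderate}:(k,b+v)\in\mathcal E\}
\]
has Gaussian measure $o(1)$.

Fix $\omega$ with $\mathcal D\neq\emptyset$. From now on $s,\kappa,\alpha,\mathcal G,A$ refer to this $\omega$. The matrix belonging to $(k,b+v)$ differs from $A$ by at most $CN^2\rho^{m_0-3}$. Hence $A$ satisfies \eqref{T} with $\rho^\sigma/2$ in place of $\rho^\sigma$.

For $(a,V)\in\mathcal D$ let $U=(E,H)$ be the selected solution for $(k,b+v)$, with $H$ multiplied by $\sqrt s$. Then $U^0=U-\mathcal G(svE,0)$ is a $(\kappa,\alpha)$-solution in $B$ of bounded norm, and
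\begin{equation}\label{born}
E=E^0+sG(vE^0)+s^2G\big(vG(vE^0)\big)+O\big(N^3\rho^{3m_0}\big)\qquad\text{in }L^2(B).
\end{equation}
By Lemma \ref{lem:modes}, the restrictions of all these $U^0$ to $B_{4r}(x_0)$ lie within $\rho^{3m_0}$ of a space of dimension
\[
N_0\le C\big(\theta n/\log(1/r)\big)^2=Cc_0^2\gamma N .
\]
They are therefore covered by $\rho^{-4m_0N_0}$ sets of diameter at most $4\rho^{3m_0}$. Choose $c_0$ so that $4m_0N_0\le\sigma\gamma N/32$. This choice does not depend on $h,r,Z,e,t$. Sort the elements of $\mathcal D$ by the covering set and by the pair $(X',Y')$ in \eqref{S}. The number of classes is at most
\begin{equation}\label{classes}
4^N\rho^{-\sigma\gamma N/32}.
\end{equation}

Take a nonempty class, and let $E^*$ be the field $E^0$ of one of its members. Then $|E^*_\rho|\ge\rho^\sigma/2$ on $X'$. Define a polynomial map of degree at most two, with values in $\R^{Y'}$, by
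\[
Q(a,V)_y=e\cdot\big(E^*+sG(vE^*)+s^2G(vG(vE^*))\big)_\rho(y).
\]
By \eqref{S} and \eqref{born}, the whole class lies in
\[
\mathcal C=\{(a,V)\text{ moderate}:|Q(a,V)|\le\rho^{3m_0-2}\}.
\]
We show next that $\mathcal C$ has measure at most $2^N\rho^{\sigma\gamma N/16}$. With \eqref{classes} this bounds the measure of $\mathcal D$ by $(8\rho^{\sigma\gamma/32})^N=o(1)$ and finishes the proof.

\smallskip\noindent\emph{Step 4: the measure of one class.}
Condition on the variables indexed by $X\setminus X'$, and let $a',V'$ be independent copies of the remaining ones. By two applications of the Cauchy--Schwarz inequality, the fourth power of the measure of $\mathcal C$ is at most the probability that $(a,V)$, $(a',V)$, $(a,V')$ and $(a',V')$ all lie in $\mathcal C$. The alternating sum of the four values of $Q$ keeps only the part that is bilinear in $a-a'$ and $V-V'$.

Rename these differences $a$ and $V$. They are Gaussian with variance two and are indexed by $X'$. We must estimate the probability that
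\begin{equation}\label{bil}
\max_x|a_x|\le2N\quad\text{and}\quad|T_aV|\le\rho^{m_0-3},
\end{equation}
where
\[
(T_aV)_y=e\cdot\big(G(u_VG(w_aE^*))+G(w_aG(u_VE^*))\big)_\rho(y).
\]
Let $X''=\{x\in X':|a_x|\ge\rho^\sigma\}$. The probability that $|X'\setminus X''|>\gamma N/4$ is at most $2^N\rho^{\sigma\gamma N/4}$. Fix $a$ outside this event, with $\max|a_x|\le2N$. We claim that $T_a$ has at least $\gamma N/4$ singular values that are at least $\rho^4$.

For a unit vector $\mathbf c\in\R^{Y'}$ let $W=G(\sum_yc_y\rho^{-3}\varphi^ye)$. By the symmetry of $G$,
\[
(T_a^{\mathsf T}\mathbf c)_x=\int(\nabla^2\varphi)^x\,\big(W\cdot G(w_aE^*)+E^*\cdot G(w_aW)\big),\qquad x\in X'.
\]
Put $p_x=E^*_\rho(x)$ and $q_x=W_\rho(x)$. By \eqref{flat} and \eqref{dual},
\begin{align*}
[E^*]_{x,\rho}&\le C\rho^{-\eta},&[E^*-p_x]_{x,\rho}&\le\eta|p_x|+C\rho^\beta,\\
[W]_{x,\rho}&\le CN\rho^{-2\eta},&[W-q_x]_{x,\rho}&\le\eta|q_x|+CN\rho^{\beta-\eta}.
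\end{align*}
Split $w_a$ into its bumps. For a bump centred at a point other than $x$, use Lemma \ref{lem:leb}(a) on $B_{h/(2n)}(x)$. This gains a factor $C(n\rho/h)^\beta$. For the bump centred at $x$, replace $E^*$ and $W$ by $p_x$ and $q_x$, and use \eqref{frozen}. By \eqref{theta} and Plancherel's theorem we obtain
\begin{equation}\label{pol}
\big|\rho^{-3}(T_a^{\mathsf T}\mathbf c)_x-a_xL_x\big|\le C\eta|a_x||p_x||q_x|+\rho^{\beta/2},
\end{equation}
where
\[
L_x=\frac2{(2\pi)^3}\int_{\R^3}\xi\otimes\xi\,\frac{(\xi\cdot p_x)(\xi\cdot q_x)}{\xi\cdot\alpha(x)\xi}\,|\widehat\varphi(\xi)|^2\,d\xi .
\]
The integrand of $p_x\cdot L_xq_x$ is nonnegative and $\widehat\varphi$ is radial. So $p_x\cdot L_xq_x\ge c|p_x|^2|q_x|^2$, and hence $|L_x|\ge c|p_x||q_x|$. For small $\eta$ the first error in \eqref{pol} is absorbed. Since $|q_x|\ge|e\cdot q_x|=|(A\mathbf c)_x|$, we conclude that
\[
\rho^{-3}|T_a^{\mathsf T}\mathbf c|\ge c\rho^{2\sigma}|A''\mathbf c|-\sqrt N\rho^{5\sigma},
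\]
where $A''$ is the submatrix of $A$ on $X''\times Y'$.

To pass from $A$ to $A''$ one deletes at most $(1-\gamma/2)N$ rows and columns in total. By interlacing, the number of singular values of $A''$ that are at least $\rho^\sigma/2$ is at least
\[
N-\gamma N/4-(1-\gamma/2)N=\gamma N/4 .
\]
On the corresponding subspace $|T_a^{\mathsf T}\mathbf c|\ge\rho^4$, which proves the claim.

Thus \eqref{bil} forces the projection of $V$ onto a subspace of dimension at least $\gamma N/4$ to have norm at most $\rho^{m_0-7}\le\rho$. This has probability at most $\rho^{\gamma N/4}$. Altogether \eqref{bil} has probability at most $2^{N+1}\rho^{\sigma\gamma N/4}$. Taking the fourth root gives the bound for $\mathcal C$.
\end{proof}

\subsection{Iteration over scales}

On a cube $Q$ let $\langle\cdot\rangle$ denote the mean, and use the weak $L^3$ norm
\[
\norm f_{*,Q}=\sup_{S\subset Q}|S|^{-2/3}\int_S|f| .
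\]
Put $\psi(y)=y^2(1-y)^2$.

\begin{lem}\label{lem:cube}
There is an absolute constant $C$ such that every Lipschitz function $g:Q\to[0,1]$ satisfies
\[
\psi(\langle g\rangle)\le\big(1+C\norm{\nabla g}_{*,Q}^2\big)\langle\psi(g)\rangle .
\]
\end{lem}

\begin{proof}
By scaling we may take $|Q|=1$. Let $\Phi'(y)=y(1-y)$. A function minus its mean is bounded pointwise by a multiple of the Riesz potential of the modulus of its gradient. This potential maps the Lorentz space $L^{6/5,2}$ into $L^2$, and the product of an $L^{3,\infty}$ function and an $L^2$ function lies in $L^{6/5,2}$ \cite{ON}. Hence
\begin{equation}\label{var}
\Var\Phi(g)\le C\norm{\nabla g}_{*,Q}^2\langle\psi(g)\rangle .
\end{equation}
For $a,y\in[0,1]$ we have
\begin{equation}\label{breg}
\psi(a)+\psi'(a)(y-a)-\psi(y)\le C(\Phi(y)-\Phi(a))^2 .
\end{equation}
Indeed, $\psi''>0$ outside $[1/5,4/5]$, so the left side is nonpositive unless the segment from $a$ to $y$ meets this interval. In that case $|\Phi(y)-\Phi(a)|\ge c|y-a|$, while the left side is at most $C(y-a)^2$.

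Take $a=\langle g\rangle$. Since $|\Phi''|\le1$ and $(y-y')^2\le6|\Phi(y)-\Phi(y')|$, we get
\[
|\langle\Phi(g)\rangle-\Phi(a)|\le\tfrac12\Var g\le C(\Var\Phi(g))^{1/2}.
\]
Averaging \eqref{breg} with $y=g$ therefore gives $\psi(a)\le\langle\psi(g)\rangle+C\Var\Phi(g)$. Now use \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
(a) Suppose that the event of Section \ref{sub:red} has positive probability. Let $\lambda\ge4$ be large, to be chosen last. Only constants written $C_\lambda$ depend on it. For large $j$ put
\[
r_j=\lambda^{-j},\qquad\pi_j=\chi_{r_j}*\chi_{r_{j+1}}*\cdots,\qquad f_j=1_F*\pi_j,\qquad O_j=B_{R/4-2r_j}.
\]
The function $f_j$ has Lipschitz constant $C/r_j$. Its value at $x$ is the mean of $f_{j+1}$ over the cube $Q_j(x)$ of side $r_j$ centred at $x$. Since $f_j\to1_F$ in $L^1$,
\begin{equation}\label{tozero}
I_j:=\mathbf E\big[1_{O_j}(x_0)\,\psi(f_j(x_0))\big]\to0 .
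\end{equation}
We show that $I_j$ nevertheless stays bounded below.

First we estimate $S_j(x)=\norm{\nabla f_{j+1}}_{*,Q_j(x)}^3$. Take $r=r_j$ and $h=r_{j+1}$, and let $t_j(x)\ge0$ be the maximum of $|Z|^{-2/3}\sum_{z\in Z}g_e(x+z)$ over all $Z$ and $e$ in Proposition \ref{prop}. There are $C_\lambda$ choices, so
\begin{equation}\label{tj}
\mathbf E\exp\big(c\,j\log\lambda\cdot t_j(x_0)^{3/2}\big)\le C_\lambda .
\end{equation}
For $S\subset Q_j(x)$ and $y\in[-2h,2h)^3$, let $n_S(y)$ be the number of points of $x+y+4h\Z^3$ in $S$. Separating the signs of $g_e$ and using H\"older's inequality, we find
\[
\int_S|\nabla(1_F*\chi_h)|\le\frac Ch\int t_j(x+y)\,n_S(y)^{2/3}\,dy\le C|S|^{2/3}\big(t_j^3*\chi_{4h}(x)\big)^{1/3}.
\]
As $f_{j+1}=(1_F*\chi_h)*\pi_{j+2}$, it follows that $S_j\le C\,t_j^3*\chi_{4h}*\pi_{j+2}$. The function $\cosh(a\sqrt S)$ is convex in $S\ge0$. So \eqref{tj} and Jensen's inequality give
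\begin{equation}\label{Sj}
\mathbf E\big[1_{O_j}\exp\big(c\,j\log\lambda\cdot S_j^{1/2}\big)\big]\le C_\lambda .
\end{equation}

Next, $Q_j(x)\subset O_{j+1}$ for $x\in O_j$. By Fubini's theorem and Lemma \ref{lem:cube},
\[
I_{j+1}\ge\mathbf E\big[1_{O_j}\psi(f_j)\exp(-CS_j^{2/3})\big].
\]
Suppose $I_j>0$. Put $\Lambda_j=\log(1/I_j)$, and let $\nu_j$ be the probability measure $I_j^{-1}1_{O_j}\psi(f_j)\mathbf P$. By \eqref{Sj},
\[
\nu_j\{S_j^{1/2}>t\}\le\exp\big(\Lambda_j+C_\lambda-c\,t\,j\log\lambda\big).
\]
Jensen's inequality now yields
\begin{equation}\label{rec}
\Lambda_{j+1}-\Lambda_j\le C\int S_j^{2/3}\,d\nu_j\le C\Big(\frac{\Lambda_j+C_\lambda}{j\log\lambda}\Big)^{4/3}.
\end{equation}

On our event, $F$ and its complement both have positive measure in $B_{R/8}$. For large $j$ the function $f_j$ therefore takes the value $1/2$ in $B_{R/8}$, and the Lipschitz bound gives $\int_{O_j}\psi(f_j)\ge cr_j^3$. By Fatou's lemma $\liminf r_j^{-3}I_j>0$. So for some large $j_0$ we have $\Lambda_{j_0}+C_\lambda\le4j_0\log\lambda$. As long as $\Lambda_j+C_\lambda\le5j_0\log\lambda$, the increments in \eqref{rec} add up to at most
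\[
C\sum_{j\ge j_0}(5j_0/j)^{4/3}\le C_1j_0,
\]
where $C_1$ does not depend on $\lambda$. Choose $\log\lambda\ge C_1$. By induction $\Lambda_j+C_\lambda\le5j_0\log\lambda$ for all $j\ge j_0$, which contradicts \eqref{tozero}.

Hence the event is null. A countable union over $B$, $i$ and intervals for $k$, together with Fubini's theorem, proves (a).

(b) The pairs $(k,b)$ with $(k,\epsilon+bI)\in\mathscr B(B,i)$ form a set that is closed for uniform convergence. Given a smooth $b$, apply (a) to $\epsilon+bI$ with any $m$ and a small $\delta$. This produces pairs outside the set that are arbitrarily close to $(k,b)$ in $(0,\infty)\times C^m$. They remain outside after a slight mollification of the perturbation. So each of these closed sets is nowhere dense in the $C_b^\infty$ topology, and Baire's theorem applies.

(c) For fixed $k$, the permittivities with the measure UCP form a $G_\delta$ set by Section \ref{sub:red}. The triples $(k',\tilde\epsilon+bI,\mu)$ and $\big(k,(k'/k)^2(\tilde\epsilon+bI),\mu\big)$ have the same electric fields. Density follows from (a), with $k'$ near $k$ and $\delta$ small. This perturbation keeps a scalar permittivity scalar.
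\end{proof}

\section{Localized electromagnetic fields}\label{sec:loc}

Theorem \ref{main} follows from Theorem \ref{thm:ucp} and the next result.

\begin{thm}\label{thm:loc}
Let $k>0$, and let $\epsilon,\mu$ be measurable and satisfy \eqref{ell}. If $(k,\epsilon,\mu)$ has the UCP, then it is localizing.
\end{thm}

Write $PU=(\nabla\times H-k\epsilon E,\ \nabla\times E-k\mu H)$. Let $P_0$ be the self-adjoint realization of $P$ in $L^2(\Omega)^6$ with domain $H_0(\operatorname{curl},\Omega)\times H(\operatorname{curl},\Omega)$. Weber's compact embedding \cite{We} holds on Lipschitz domains for measurable coefficients. It implies that $P_0$ has a finite-dimensional kernel $\mathcal N$ and range $\mathcal N^\perp$. Let $\mathcal S_\Gamma$ be the space of $L^2$ solutions of $PU=0$ in $\Omega$ with $\nu\times E\in C_c^\infty(\Gamma)$. It contains $\mathcal N$.

\begin{lem}\label{lem:dens}
Assume the UCP. Let $K\subset\Omega$ be compact with $\Omega\setminus K$ connected. Then every solution in a neighbourhood of $K$ is a limit in $L^2(K)^6$ of elements of $\mathcal S_\Gamma$.
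\end{lem}

\begin{proof}
Let $\Phi\in L^2(K)^6$, extended by zero, be orthogonal to $\mathcal S_\Gamma$. Then $\Phi=P_0W$ for some $W=(E_W,H_W)$. For $\Psi\in C_c^\infty(\R^3)^3$ with $\operatorname{supp}\Psi\cap\partial\Omega\subset\Gamma$, put
\[
l_W(\Psi)=\int_\Omega\big(W\cdot P(\Psi,0)-PW\cdot(\Psi,0)\big)=\int_\Omega\big(H_W\cdot\nabla\times\Psi-\Psi\cdot\nabla\times H_W\big).
\]
Suppose that $l_{W'}(\Psi)=0$ for all $W'\in\mathcal N$. Then $P(\Psi,0)=P_0U'$ for some $U'$, and $(\Psi,0)-U'\in\mathcal S_\Gamma$. Pairing this solution with $\Phi$ gives $l_W(\Psi)=0$. By linear algebra $l_W=l_{W'}$ for some $W'\in\mathcal N$. After subtracting $W'$ we may assume $l_W=0$.

Both tangential traces of $W$ now vanish on $\Gamma$. So its extension by zero solves \eqref{real} in $(\Omega\setminus K)\cup B'$, where $B'$ is a small ball centred on $\Gamma$. By the UCP, $W=0$ outside $K$. Let $U$ be a solution near $K$, and let $\chi$ be a cutoff equal to one near $K$ and supported where $U$ is defined. Then $\int\Phi\cdot U=\int W\cdot P(\chi U)=0$, which proves the lemma.
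\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Fix a unit vector $p$, and let $x\in\Omega\setminus D$ be a Lebesgue point of $\epsilon$. Put $H_1(y)=\frac k2(\epsilon(x)p)\times(y-x)$. Use Lemma \ref{lem:green} on $B_{2\rho}(x)$ with $(\kappa,\alpha)=(k,\epsilon)$. The field
\[
(E,H)=(p,H_1)+\mathcal G\big((\epsilon-\epsilon(x))p,\ \mu H_1\big)
\]
solves \eqref{real} in that ball, and $[E-p]_{x,\rho}\to0$ as $\rho\to0$.

By Vitali's covering theorem, for each $\ell$ there is a finite union $K_\ell\subset\Omega\setminus D$ of disjoint closed balls, and a solution near $K_\ell$, such that
\[
|\Omega\setminus(D\cup K_\ell)|\le2^{-\ell},\qquad\norm{E-p}_{L^2(K_\ell)}\le2^{-\ell}/\ell .
\]
Multiply this solution by $\ell$ and define it to be zero near $D$. The set $\Omega\setminus(D\cup K_\ell)$ is connected. So Lemma \ref{lem:dens} gives $U^{(\ell)}\in\mathcal S_\Gamma$ with
\[
\norm{U^{(\ell)}}_{L^2(D)}+\norm{E^{(\ell)}-\ell p}_{L^2(K_\ell)}\le2^{1-\ell}.
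\]
Almost every point of $\Omega\setminus D$ lies in $K_\ell$ for all large $\ell$, and $\sum_\ell1_{K_\ell}|E^{(\ell)}-\ell p|^2$ is integrable. Hence $E^{(\ell)}-\ell p\to0$ almost everywhere in $\Omega\setminus D$, and \eqref{loc} follows.
\end{proof}

\section{Runge approximation with partial data and the exceptional set}\label{sec:runge}

Say that $(k,\epsilon,\mu)$ has the \emph{Runge property} if the conclusion of Lemma \ref{lem:dens} holds for all $\Omega$, $\Gamma$ and $K$.

\begin{thm}\label{thm:runge}
Statements {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{main} hold with ``is localizing'' replaced by ``has the Runge property''. On the other hand, there is a triple whose coefficients are H\"older continuous of every order less than one and which has neither the UCP nor the Runge property.
\end{thm}

\begin{proof}
The first assertion is Theorem \ref{thm:ucp} combined with Lemma \ref{lem:dens}.

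For the second, take Demchenko's medium \cite{De}. It has the stated regularity and carries a compactly supported solution $W\ne0$, so the UCP fails. Let $B'\Subset\Omega$ be concentric balls containing the support of $W$, and let $n=\dim\mathcal N$. Choose disjoint closed intervals $J_0<\dots<J_n$ such that $W$ is nontrivial in each layer between consecutive slabs $\{x_3\in J_i\}$, and above the last slab. Put $K_i=\overline{B'}\cap\{x_3\in J_i\}$. Let $\chi_i(x_3)$ be smooth, equal to zero below $J_i$ and to one above it. Then $\Phi_i=P(\chi_iW)$ is supported in $K_i$ and is orthogonal to all solutions in $\Omega$.

Suppose that the Runge property holds. Then $\Phi_i$ is orthogonal to all solutions near $K_i$. Let $\Phi\in\mathcal N^\perp$ be supported away from $K_0\cup\dots\cup K_n$, and write $\Phi=P_0U$. We get
\[
0=\int\Phi_i\cdot U=\int\chi_iW\cdot\Phi .
\]
So on fields supported away from these sets, the $n+1$ functionals $\Phi\mapsto\int\chi_iW\cdot\Phi$ lie in a space of dimension at most $n$. But the choice of the slabs makes them linearly independent, a contradiction.
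\end{proof}

\end{document}
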